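\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}

\title[Strongly anisotropic RWRE]{Velocity, variance and invariant measure
of random walks in strongly anisotropic random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study random walks in i.i.d. environments on $\Z^d$, $d\ge2$, whose steps
orthogonal to a given axis have probability of order $\delta$. The disorder is
not assumed to be small. We obtain explicit asymptotics, as $\delta\to0$, for the
velocity, the variance and the invariant measure seen from the walk. In
particular, if the walk on a single line is transient with zero speed and Kesten
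exponent $s<1$, then in the non-arithmetic case the speed is $C\delta^{1-s}$ to
leading order, with an explicit $C$. The proof uses a new finite-size criterion
for ballisticity which needs ellipticity in only one direction.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The velocity of a one-dimensional random walk in an i.i.d. environment is given
by Solomon's formula \cite{So75}. No such formula is available for general
environments in dimension $d\ge2$. There, explicit information comes mainly from
low disorder: Sabot \cite{Sa04} expanded the velocity around a deterministic
environment, Campos and Ram\'irez \cite{CR17} expanded the invariant measure, and
Laurent, Ram\'irez, Sabot and Saglietti \cite{LRSS17} estimated the velocity for
the very small drifts considered by Sznitman \cite{Sz03}. In this article we
compute the velocity, the variance and the invariant measure in a regime of
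strong disorder, where the small parameter is the coupling between parallel
lines of the lattice.

Let $d\ge2$, let $|\cdot|$ be the $l^1$-norm and put
$V_\perp:=\{\pm e_2,\dots,\pm e_d\}$. Fix $\kappa\in(0,\frac12)$. Under a law
$\P$, let $\xi(x)=\big(p(x),(a(x,e))_{e\in V_\perp}\big)$, $x\in\Z^d$, be i.i.d.
vectors with
$$
\kappa\le p(x)\le1-\kappa,\qquad \kappa\le a(x,e)\le1 .
$$
The entries of $\xi(x)$ may depend on each other in any way. Write
$q(x):=1-p(x)$ and $a(x):=\sum_e a(x,e)$. For $\delta>0$ define the environment
\begin{equation}\label{model}
\omega(x,e_1)=\frac{p(x)}{1+\delta a(x)},\quad
\omega(x,-e_1)=\frac{q(x)}{1+\delta a(x)},\quad
\omega(x,e)=\frac{\delta a(x,e)}{1+\delta a(x)}\ \ (e\in V_\perp).
\end{equation}
Every uniformly elliptic i.i.d. environment has this form for some $\delta$ and
$\kappa$. We keep the law of $\xi$ fixed and let $\delta\to0$.

The \textit{quenched law} $P_{x,\omega}$ is that of the Markov chain $(X_n)$
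started at $x$ which steps from $y$ to $y+e$ with probability $\omega(y,e)$. The
\textit{annealed law} is $P_x:=\P\otimes P_{x,\omega}$. We call the walk
\textit{ballistic} if $X_n/n$ converges $P_0$-a.s. to a deterministic vector
$\vec v$ with $v_1:=\vec v\cdot e_1>0$.

A \textit{line} is a translate of $\Z e_1$, and a step in $V_\perp$ is called a
\textit{switch}. Let $g$ be the quenched expected number of visits to $0$, for the
walk started there, before its first switch. Thus $g$ depends on $\delta$ and on
the environment of a single line. Put $p_j:=p(je_1)$, and likewise $q_j$ and
$a_j$, and let $\rho_j:=q_j/p_j$ and $\rho:=\rho_0$. We use two conditions.

\medskip
\noindent\textbf{Transience condition} (TR). We have $\E\log\rho<0$. In this case
we set
$$
s:=\sup\{t\ge0:\E\rho^t\le1\}\in(0,\infty],\qquad \sigma:=\min\{s,1\}.
$$

\noindent\textbf{Kesten--Goldie condition} (KG). Condition (TR) holds, $s<2$, and
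the law of $\log\rho$ is non-arithmetic.
\medskip

For $\delta=0$, condition (TR) means that the walk is transient to the right. Its
speed is then zero if $s\le1$ \cite{So75}, and under (KG) its fluctuations are not
Gaussian \cite{KKS75}.

To state the constants, let $\Pi_j:=\rho_1\cdots\rho_j$, with $\Pi_0:=1$, and
$$
Y_j:=1+\rho_{j+1}+\rho_{j+1}\rho_{j+2}+\cdots .
$$
Under (KG), the theorem of Kesten \cite{K73} and Goldie \cite[Theorem 4.1]{G91}
says that
\begin{equation}\label{kesten}
\lim_{y\to\infty}y^s\,\P(Y_0>y)=C_Y:=
\frac{\E\big(Y_0^s-(Y_0-1)^s\big)}{s\,\E(\rho^s\log\rho)}\in(0,\infty).
\end{equation}
Let $\P_s$ be the product law obtained from $\P$ by giving $\xi(je_1)$ the density
$\rho_j^s$ for each $j\ge1$. Let $(m_j)_{j\in\Z}$ be the reversible measure of the
line, defined by $m_0=1$ and $m_jp_j=m_{j+1}q_{j+1}$. Under $\P_s$ it decays
exponentially in both directions, so the origin lies in an infinitely deep trap.
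Set
$$
S:=\sum_{j\in\Z}m_ja_j,\qquad
\Lambda:=C_Y\,\E_s\big(p_0^{-s}S^{s-1}\big),\qquad
\Lambda':=C_Y\,\E_s\Big(p_0^{-s}S^{s-2}\Big(1+2\sum_{j\ge1}m_j\Big)\Big).
$$
The proofs show that $\Lambda$ and $\Lambda'$ are finite. For $s=1$ one has
$\Lambda=2/\E(\rho\log\rho)$.

\begin{theorem}\label{th:vel}
Assume (TR). For all small $\delta$ the walk is ballistic, and for every
$\epsilon>0$
\begin{equation}\label{oneline}
\frac1{v_1}=\E g+O\big(\delta^{2\sigma-1-\epsilon}\big).
\end{equation}
If $s>1$, then $v_1\to(1-\E\rho)/(1+\E\rho)$. Under (KG), as $\delta\to0$,
\begin{equation}\label{velocity}
\frac1{v_1}=
\begin{cases}
\dfrac{\pi s}{\sin\pi s}\,(\Lambda+o(1))\,\delta^{s-1}&\text{if }s<1,\\[2mm]
(\Lambda+o(1))\log(1/\delta)&\text{if }s=1,\\[1mm]
\dfrac{1+\E\rho}{1-\E\rho}+\dfrac{\pi s}{\sin\pi s}\,(\Lambda+o(1))\,\delta^{s-1}
&\text{if }1<s<2.
\end{cases}
\end{equation}
\end{theorem}

The second result covers the invariant measure, the other components of the
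velocity, and the variance. We write $t_x\xi:=\xi(x+\cdot)$.

\begin{theorem}\label{th:inv}
Assume (TR) and let $\delta$ be small. There is a probability measure $Q_\delta$
such that $n^{-1}\sum_{i<n}f(t_{X_i}\xi)\to Q_\delta(f)$, $P_0$-a.s., for every
continuous local $f$. Moreover, $(X_n-n\vec v)/\sqrt n$ converges under $P_0$ to a
centered Gaussian vector, with covariance $\Sigma$ say.
\begin{enumerate}
\item[i.] As $\delta\to0$, $Q_\delta$ converges weakly to the measure $Q$ given by
$$
dQ=\frac{1-\E\rho}{1+\E\rho}\,\frac{Y_0}{p_0}\,d\P\ \text{ if }s>1,\qquad
dQ=\frac{C_Y}{\Lambda}\,p_0^{-s}S^{s-1}\,d\P_s\ \text{ if (KG) holds and }s\le1 .
$$
In both cases
$\vec v-v_1e_1=\delta\sum_{e\in V_\perp}Q(a(0,e))\,e+o(\delta)$.
\item[ii.] Under (KG),
$\Sigma_{11}\sim2\,\Gamma(1+s)\,\Gamma(2-s)\,\Lambda'\,v_1^3\,\delta^{s-2}$.
\end{enumerate}
\end{theorem}

Both theorems depend on bounds for regeneration times which are polynomial in
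$1/\delta$. We get them from the following criterion, which is not tied to the
model \eqref{model}. Let $Z_R$ be the quenched probability that the walk from $0$
reaches $\{x\cdot e_1=R\}$ before $\{x\cdot e_1=-1\}$. The regeneration time
$\tau$ and the event $D$ of never backtracking are recalled in
Section~\ref{sec:reg}.

\begin{theorem}\label{th:crit}
Let $d\ge1$, $\kappa>0$ and $A:=16d+168$. There is $\eta_0(d,\kappa)>0$ with the
following property. Suppose that a nearest-neighbor i.i.d. environment satisfies
$\omega(0,e_1)\ge\kappa$ a.s., and that for some $\eta\le\eta_0$ and some integer
$R\ge\eta^{-A}$,
\begin{equation}\label{crit}
\P(Z_R<\eta)\le\eta^A .
\end{equation}
Then the walk is ballistic, $E_0(\tau^4;D)\le CR^{16}$ with $C$ an absolute
constant, and $\E Z_r-P_0(D)\le r^{-20}$ for all $r\ge R$.
\end{theorem}

By Theorem~\ref{th:vel}, the direction of motion at weak coupling is decided by
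$\E\log\rho$, and not by the mean of the local drift
$\vec d(x):=\sum_e\omega(x,e)e$.

\begin{cor}\label{cor}
For every $d\ge2$ there is a uniformly elliptic i.i.d. environment on $\Z^d$ whose
velocity is nonzero and is a negative multiple of $\E\vec d(0)$. This walk does
not satisfy Kalikow's condition in any direction.
\end{cor}

We now compare these statements with earlier work. It was recently proved in
\cite{OAI26} that directional transience implies ballisticity for uniformly
elliptic i.i.d. environments in $d\ge2$; see \cite{RRSW26} for the further
implication to condition $(T)$. So the zero-speed transient phase of \cite{KKS75}
exists only in one dimension. Theorem~\ref{th:vel} gives the exact rate at which
it disappears when other dimensions are switched on. In contrast with the
expansions of \cite{Sa04,CR17}, and with the linear response proved by Guo
\cite{G16} around uniformly elliptic laws, the answer is singular, with exponents
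that vary continuously with the law. For $s<1$ the velocity has order
$\delta^{1-s}$ and the variance has order $\delta^{1-2s}$, and the limit $Q$ is
singular with respect to $\P$.

Walks moving against their mean drift were constructed in high dimension in
\cite{BSZ03}, and ballistic walks violating Kalikow's condition \cite{K81} were
constructed for $d\ge3$ in \cite{Sz03}. Corollary~\ref{cor} includes the plane. It
uses only ballisticity, which should also be within reach of the effective
criterion of \cite{Sz02}. The asymptotics need more, namely estimates that remain
useful as the ellipticity constant tends to zero.

The results are asymptotic in $\delta$. They do not address the open problems on
walks with zero velocity, such as transience for $d\ge3$ or the central limit
theorem. In the borderline case $\E\log\rho=0$ we prove only an upper bound on the
speed (Proposition~\ref{sinai}).

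The proof of Theorem~\ref{th:crit} takes two ideas from \cite{OAI26}. One is the
iteration over successive drops of the crossing probability, used there to get a
small inverse moment. The other is the passage from crossing estimates to
ballisticity. In \cite{OAI26} the walk is assumed transient from the start. Here
we feed the two steps into each other, by induction on the width of the slab, and
this turns them into a finite-size criterion. With the resulting bounds we show
that the time spent at a given height is, to leading order, spent on a single
line. What remains is a one-dimensional computation. Its singular power is of the
kind found by Derrida and Hilhorst \cite{DH83} for products of random matrices,
and the description of a deep trap by an exponential tilt is classical, see
\cite{ESZ09}. A one-dimensional model in which the environment is instead renewed
in time is studied in \cite{MN26}.

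Section~\ref{sec:pre} collects preliminaries and Section~\ref{sec:crit} proves
Theorem~\ref{th:crit}. Theorems~\ref{th:vel} and~\ref{th:inv} are proved in three
parts, in Sections~\ref{sec:seed}, \ref{sec:red} and~\ref{sec:one}.

\section{Preliminaries}\label{sec:pre}

\subsection{General notation}
The \textit{level} of $x$ is $x_1:=x\cdot e_1$, and
$T_b:=\inf\{n\ge0:X_n\cdot e_1=b\}$. We put
$$
Z_N(x):=P_{x,\omega}(T_{x_1+N}<T_{x_1-1}),\quad u_N:=\E Z_N,\quad
D:=\{T_{-1}=\infty\},\quad\beta:=P_0(D).
$$
Since $\omega(x,e_1)$ is bounded below, the walk leaves every slab, and hence
$u_N\downarrow\beta$.

Outside Section~\ref{sec:crit}, constants $c,C$ may depend on $d$, on the law of
$\xi(0)$ and on fixed exponents, but not on $\delta$. A quantity is
\textit{negligible} if it is $O(\delta^M)$ for every $M$. We take
$\delta\le1/(2d)$. Then $\omega(x,\pm e_1)\ge\kappa/2$ and
$\omega(x,e)\ge\kappa\delta/2$ for $e\in V_\perp$, and each step is a switch with
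probability between $\kappa\delta$ and $2d\delta$.

\subsection{Regeneration}\label{sec:reg}
Suppose that $\beta>0$ and that $\sup_nX_n\cdot e_1=\infty$ a.s. A level $b\ge1$
is a \textit{regeneration level} if $X_n\cdot e_1\ge b$ for all $n\ge T_b$. Let
$L=L_1<L_2<\cdots$ be these levels, put $L_0:=0$ and $\tau_i:=T_{L_i}$, and write
$\tau:=\tau_1$. The $i$-th \textit{slab} consists of the path during
$[\tau_{i-1},\tau_i]$ and the environment at the levels in $[L_{i-1},L_i)$, both
seen from $X_{\tau_{i-1}}$.

By \cite{SZ99}, the slabs are i.i.d. under $\hat P:=P_0(\,\cdot\,|D)$, and under
$P_0$ the slabs with $i\ge2$ have this same law. Under $\hat P$, level $b$ is a
regeneration level with probability $u_b$, so $\hat EL=1/\beta$. If
$\hat E\tau^2<\infty$, then the walk is ballistic and satisfies the annealed
central limit theorem \cite{SZ99,Sz00}, with
\begin{equation}\label{regformula}
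\frac1{v_1}=\beta\,\hat E\tau,\qquad
\Sigma_{11}=\frac{\hat E(L-v_1\tau)^2}{\hat E\tau}.
\end{equation}
We will also use that, for integers $j,r\ge1$,
\begin{equation}\label{width}
P_0(L>1+jr)\le(1-\beta)^j+j\,(u_r-\beta).
\end{equation}
To see this, test level $1$, and each time the walk falls below the tested level,
test the first level not yet reached. Each test takes place in an unvisited
half-space. So it succeeds with conditional probability $\beta$, and it fails
after an advance of at least $r$ with conditional probability $u_r-\beta$.

\subsection{The Green's function of a line}
Assume (TR) and fix $\theta\in(0,\sigma)$, so that $\E\rho^\theta<1$ and
$\E Y_0^\theta<\infty$. Let $J$ be the first $n$ such that the step from $X_n$ to
$X_{n+1}$ is a switch. Up to time $J$, the walk is the one-dimensional walk with
probabilities $(p_j,q_j)$, subject to killing. Let $G(i,j)$ be the quenched
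expected number of visits to $je_1$ up to time $J$, starting from $ie_1$. Thus
$g=G(0,0)$.

Without killing, the walk from $i$ hits $j<i$ with probability
$\rho_{j+1}\cdots\rho_iY_i/Y_j$, and the walk from $j$ visits $j$ on average
$Y_j/p_j$ times. Hence, with $\bar Y_j:=\min\{Y_j,1/\delta\}$,
\begin{equation}\label{green}
G(i,j)\le G(j,j)\le\bar Y_j/\kappa,\qquad \E\bar Y_j\le C\delta^{\theta-1}.
\end{equation}
Finally, let $\alpha_n:=P_{0,\omega}(T_n<T_{-1},\,T_n\le J)$. It depends only on
$\xi(je_1)$ for $0\le j<n$.

\begin{lemma}\label{line}
For all $n\ge1$:
\begin{enumerate}
\item[i.] $P_0(T_{-n}\le J)\le Ce^{-cn}$;
\item[ii.] $P_0(J<T_n)\le Cn\delta^\theta$;
\item[iii.] $\E\alpha_n^{-\theta}\le C\exp(Cn\delta^\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quenched probability in (i) is at most $(\rho_{-n+1}\cdots\rho_0Y_0)^\theta$.

For (ii), the quenched probability that the first switch starts from $je_1$ is at
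most $(2d\delta\,G(0,j))^\theta$. Sum over $j<n$, using $G(0,j)\le Y_j/\kappa$ for
$j\ge0$ and $G(0,j)\le\rho_{j+1}\cdots\rho_0Y_0/\kappa$ for $j<0$.

For (iii), put $\psi_j:=1/\alpha_j$, with $\psi_0=1$ and $\psi_{-1}=0$. Starting
from $je_1$, the event defining $\alpha_n$ has probability $\psi_j/\psi_n$.
Conditioning on the first step gives
$$
\psi_{j+1}-\psi_j=\rho_j(\psi_j-\psi_{j-1})+\delta\,\frac{a_j}{p_j}\,\psi_j .
$$
Solving for the increments and summing them, we get
$\psi_n\le Y_{-1}+C\delta\sum_{0\le j<n}\psi_jY_j$. Since $\psi_j$ and $Y_j$ are
independent, $\E\psi_n^\theta\le C+C\delta^\theta\sum_{0\le j<n}\E\psi_j^\theta$.
Gronwall's lemma completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:crit}}\label{sec:crit}

In this section constants depend only on $d$ and $\kappa$, and $\eta_0$ is taken
small. Put $\lambda:=A/2=8d+84$ and $\varepsilon:=\kappa\eta/4$. We prove by
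induction on $N\ge R$ that
\begin{equation}\label{ind}
\P(Z_N<\eta/2)\le2\eta^A .
\end{equation}
For $N=R$ this follows from \eqref{crit}. Assume that it holds for some $N\ge R$.

\subsection{One threshold gives a power tail}
We claim that
\begin{equation}\label{tail}
\P(Z_N<t)\le(t/\varepsilon)^\lambda\qquad\text{for }0<t\le1 .
\end{equation}
Let $H_0:=0$ and $H_j:=\inf\{H:Z_H<\varepsilon^j\}$ for $j\ge1$. These are
stopping times for the filtration which at time $H$ reveals the levels in $[0,H)$.
Since $Z_0=1$ and $Z_{H+1}\ge\kappa Z_H$, we have $Z_{H_j}\ge\kappa\varepsilon^j$
when $H_j$ is finite.

On $\{H_j\le N\}$, let $\mu$ be the quenched law of $X_{T_{H_j}}$ given
$T_{H_j}<T_{-1}$. By the Markov property,
$$
Z_N\ge Z_{H_j}\sum_x\mu(x)Z_N(x).
$$
If $Z_N<\varepsilon^{j+1}$, the last sum is smaller than $\eta/4$, so that
$\mu\{x:Z_N(x)<\eta/2\}>1/2$. The measure $\mu$ is determined by the revealed
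levels, while each $Z_N(x)$ depends only on the unrevealed ones. By Markov's
inequality and \eqref{ind}, the conditional probability of
$\{Z_N<\varepsilon^{j+1}\}$ is at most $4\eta^A\le\varepsilon^\lambda$. As
$\{Z_N<\varepsilon^j\}=\{H_j\le N\}$ for $j\ge1$, we obtain
$\P(Z_N<\varepsilon^j)\le\varepsilon^{\lambda j}$, and \eqref{tail} follows.

\subsection{A power tail prevents long returns}
Let $R\le r\le n\le\min\{2r,N+1\}$, put $\zeta:=T_{-1}\wedge T_n$, and let
$x\in\{0,re_1\}$. We claim that
\begin{equation}\label{return}
P_x(\zeta>r^2)+P_x(T_r<T_{-1}<T_n)\le\tfrac12r^{-20}.
\end{equation}
We have $\varepsilon\ge\eta^2\ge r^{-1/4}$. So by \eqref{tail}, outside an event of
$\P$-probability at most $Cr^{2d-\lambda/4}=Cr^{-21}$,
$$
Z_N(y)\ge r^{-1/2}\qquad\text{whenever }|y-x|\le r^2+1 .
$$
Fix such an environment. At any time $i<\zeta$ with $i\le r^2$, the walk may step
by $e_1$ and then advance $N$ levels without backtracking. Thus, with conditional
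probability at least $\kappa r^{-1/2}$, it stays strictly above its current level
until $\zeta$.

It follows that a given level in $[0,n)$ is visited more than $r/2$ times by time
$\zeta\wedge r^2$ with probability at most $(1-\kappa r^{-1/2})^{r/2-1}$. The same
bound holds for the probability of visiting the levels $r,r-1,\dots,0$ in this
order by that time. If $\zeta>r^2$, then one of the at most $2r$ levels in $[0,n)$
has been visited more than $r/2$ times. Hence the left-hand side of
\eqref{return} is at most $Cr^{-21}+Cre^{-c\sqrt r}$, which proves the claim.

\subsection{Finishing the proof of Theorem \ref{th:crit}}
Since $u_r-u_n=P_0(T_r<T_{-1}<T_n)$, summing \eqref{return} over dyadic scales
gives $u_r-u_{N+1}\le r^{-20}$ for $R\le r\le N+1$. As $Z_R\ge Z_{N+1}$,
$$
\P(Z_{N+1}<\eta/2)\le\P(Z_R<\eta)+\frac2\eta\,(u_R-u_{N+1})\le2\eta^A .
$$
This closes the induction.

Therefore \eqref{return} holds whenever $R\le r\le n\le2r$, and
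$u_r-\beta\le r^{-20}$ for all $r\ge R$. In particular
$\beta\ge u_R-R^{-20}\ge\eta/2$. The case $x=re_1$, $n=2r$ shows that
$P_0(T_r<T_{-r-1})\to1$, so $\sup_nX_n\cdot e_1=\infty$ a.s. and
Section~\ref{sec:reg} applies.

By \eqref{width} with $j=r$, we have $P_0(L>2r^2)\le2r^{-19}$ for $r\ge R$. By
\eqref{return} with $x=0$ and $n=r$, we have $P_0(T_r>r^2,D)\le r^{-20}$. Using the
latter bound at scale $2r^2$ gives $P_0(\tau>4r^4,D)\le3r^{-19}$ for all $r\ge R$.
Hence $E_0(\tau^4;D)\le CR^{16}$, and the walk is ballistic. \qed

\section{Proof of Theorems \ref{th:vel} and \ref{th:inv} (Part I): seed
estimates}\label{sec:seed}

We return to the model \eqref{model} under (TR), and use the scales
$$
K:=\lceil\log^2\delta\rceil,\qquad W:=K^3,\qquad\ell:=2KW .
$$

\subsection{The walk up to polynomial distances}
Let $\mathcal E_i$ be the event that $T_{iW}<\infty$ and that the walk then reaches
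level $(i+1)W$ before level $(i-1)W$, with at most $K$ switches on the way.

\begin{lemma}\label{chain}
For every $b>0$, the probability
$P_0\big(\bigcup_{0\le i\le\delta^{-b}}\mathcal E_i^c\big)$ is negligible.
\end{lemma}

\begin{proof}
We first treat $\mathcal E_0$. Let $\zeta:=T_W\wedge T_{-W}$ and fix an integer
$k$. When the walk enters a line for the first time, the environment on that line
is independent of the past. By Lemma~\ref{line}(ii), the walk then switches again
before $\zeta$ with conditional probability at most $CW\delta^\theta$. So it
visits more than $k$ lines before $\zeta$ with probability at most
$(CW\delta^\theta)^k$.

Given the environment and the past, a switch has direction $e_2$ with probability
at least $\kappa/(2d)$. A run of $k$ such switches visits $k+1$ lines. Hence the
probability of making more than $K$ switches before $\zeta$ is at most
$$
(CW\delta^\theta)^k+\big(1-(\kappa/2d)^k\big)^{\lfloor K/k\rfloor}.
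$$
As $k$ is arbitrary, this probability is negligible.

If there are at most $K$ switches and $\zeta=T_{-W}$, then one of the at most
$K+1$ stretches without a switch descends by at least $W/(K+1)\ge K$ levels. It
starts at a site $x$ with $|x|\le W+K$. By Lemma~\ref{line}(i) and a union bound
over the stretch and the site, this has negligible probability. So
$P_0(\mathcal E_0^c)$ is negligible.

Finally, if $i$ is the first index for which $\mathcal E_i$ fails, then
$|X_{T_{iW}}|\le i(W+K)$. By the quenched Markov property and a union bound over
this position, the probability in the statement is at most
$C(W\delta^{-b})^dP_0(\mathcal E_0^c)$.
\end{proof}

\subsection{(TR) implies the criterion}

\begin{proposition}\label{apriori}
For small $\delta$ the walk is ballistic, $\beta\ge c$ and
$\hat E\tau^4\le\delta^{-C}$. Moreover, $u_W-\beta$ and $\hat P(L>\ell)$ are
negligible.
\end{proposition}

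\begin{proof}
Lemma~\ref{chain} implies that
\begin{equation}\label{poly}
u_W-u_{\lceil\delta^{-b}\rceil}\ \text{ is negligible for every }b>0 .
\end{equation}
Fix an integer $k>3A/\theta$, and put $\eta:=\delta^{3k}$ and
$R:=\lceil\eta^{-A}\rceil$. The walk may first step to $ie_2$ and then follow that
line, so
$$
Z_W\ge(\kappa\delta/2)^k\max_{0\le i<k}\alpha_W(t_{ie_2}\xi).
$$
For small $\delta$, the event $\{Z_W<2\eta\}$ thus forces $k$ independent copies of
$\alpha_W$ to be smaller than $\delta^k$. By Lemma~\ref{line}(iii) and
\eqref{poly},
$$
\P(Z_R<\eta)\le\P(Z_W<2\eta)+\frac{u_W-u_R}{\eta}
\le(C\delta^{k\theta})^k+\frac{u_W-u_R}{\eta}\le\eta^A .
$$
So Theorem~\ref{th:crit} applies, with $\kappa/2$ in place of $\kappa$. Its bound
on $u_r-\beta$, together with \eqref{poly} for large $b$, shows that $u_W-\beta$ is
negligible. By Lemma~\ref{line}(iii), $u_W\ge\E\alpha_W\ge c$. Hence $\beta\ge c$
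and $\hat E\tau^4\le\delta^{-C}$. The last claim is \eqref{width} with $j=K$ and
$r=W$.
\end{proof}

The central limit theorem in Theorem~\ref{th:inv} now follows from
Section~\ref{sec:reg}.

\begin{proof}[Proof of Corollary \ref{cor}]
Take $a(x,e)=1$, and let $p(x)$ equal $99/100$ with probability $1/4$ and $1/3$
with probability $3/4$. Then $\E\log\rho=\frac14\log\frac8{99}<0$, while
$\E(p_0-q_0)=-1/200$. All local drifts are parallel to $e_1$, hence so is $\vec v$.
For small $\delta$ we therefore have $\vec v=-c\,\E\vec d(0)\ne0$ with $c>0$.
Kalikow's condition in a direction $l$, applied to the set $\{0\}$, would give
$\E\vec d(0)\cdot l>0$. It would also give $\vec v\cdot l>0$ by \cite{SZ99}. These
two inequalities are incompatible.
\end{proof}

\section{Proof of Theorems \ref{th:vel} and \ref{th:inv} (Part II): reduction to
one line}\label{sec:red}

Let $N_k$ be the total number of visits to level $k$. We consider sequences
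$\Phi=(\Phi_k)$ of two kinds, which we say have \textit{degree} $r=1$ and $r=2$:
$$
\Phi_k=\sum_{n\ge0}f(t_{X_n}\xi)\,\1\{X_n\cdot e_1=k\},\qquad\text{or}\qquad
\Phi_k=N_kN_{k+z}.
$$
Here $|f|\le1$, $f$ depends only on $(\xi(x))_{|x|\le\ell}$, and $0\le z\le\ell$.
Define $\Phi_k^0$ in the same way, counting only the visits up to time $J$, and put
$\phi:=E_{0,\omega}\Phi_0^0$. In the first case $\phi=gf$. In the second case
$\phi$ equals
\begin{equation}\label{phiz}
\phi_z:=G(0,z)\big(g+G(z,0)\big)-g\,\1\{z=0\}\le C\bar Y_0\bar Y_z .
\end{equation}
In both cases $|\phi|\le C\delta^{1-r}\bar Y_0$.

\begin{proposition}\label{reduction}
For small $\delta$, the limit $\nu(\Phi):=\lim_nn^{-1}\sum_{0\le k<n}\Phi_k$ exists
$P_0$-a.s. For every $\theta\in(0,\sigma)$, uniformly in $f$ and $z$,
$$
\nu(\Phi)=\E\phi+O\big(\ell^6\delta^{2\theta-r}\big).
$$
\end{proposition}

\begin{proof}
Put $k:=3\ell$. On $D$, the quantities $|\Phi_k|$, $|\Phi_k^0|$ and
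$\sum_{0\le i<L}|\Phi_{i+\ell}|$ are at most $\tau_{4\ell+1}^2$. By
Proposition~\ref{apriori}, this bound has second moment at most $\delta^{-C}$. So,
by the Cauchy--Schwarz inequality, their integrals over subsets of $D$ of negligible
probability are negligible.

\smallskip
\textit{Step 1: a single level suffices.}
The sum of $\Phi_{i+\ell}$ over $L_m\le i<L_{m+1}$ is a fixed function of the slabs
with index larger than $m$. By the ergodic theorem, $\nu(\Phi)$ exists and
$$
\nu(\Phi)=\sum_{i\ge0}n_i,\qquad n_i:=E_0(\Phi_{i+\ell};D,\,L>i).
$$
Decomposing according to the largest $L_m$ which is at most $k-\ell$, we also have
$$
E_0(\Phi_k;D)=\sum_{i=0}^{2\ell}u_{2\ell-i}\,n_i .
$$
By Proposition~\ref{apriori}, $\sum_{i\ge\ell}|n_i|$ is negligible, and so is
$u_{2\ell-i}-\beta$ for $i<\ell$. Hence $E_0(\Phi_k;D)-\beta\nu(\Phi)$ is
negligible.

\smallskip
\textit{Step 2: removing the visits after the first switch.}
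Let $\mathcal A$ be the event that $D$ occurs, that there is a regeneration level
in $(4\ell,5\ell]$, and that $T_{5\ell}\le\ell^2/\delta$. Then
$P_0(D\setminus\mathcal A)$ is negligible. Indeed, if there is no such regeneration
level, one of the first $4\ell+1$ slabs is wider than $\ell$. Also, up to a
negligible probability, the walk makes at most $10K^2$ switches before $T_{5\ell}$
by Lemma~\ref{chain}, whereas it makes at least $\kappa\ell^2/2$ switches in
$\ell^2/\delta$ steps.

On $\mathcal A$, all visits counted by $\Phi_k$ occur before $T_{5\ell}$. We split
$\mathcal A$ according to the number of switches before $T_{5\ell}$.

If there is none, then $\Phi_k=\Phi_k^0$.

The second line is fresh. So by Lemma~\ref{line}(ii), the part of $\mathcal A$
with two or more switches has probability at most $(C\ell\delta^\theta)^2$. There
$|\Phi_k-\Phi_k^0|\le2(\ell^2/\delta)^r$.

If there is exactly one switch, then
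$|\Phi_k-\Phi_k^0|\le2N'(\ell^2/\delta)^{r-1}$. Here $N'$ counts the visits, made
between the first and the second switch, to the one or two levels involved in
$\Phi_k$. Given the path up to time $J+1$, the mean of $N'$ is at most
$C\delta^{\theta-1}$ by \eqref{green}. Moreover
$P_0(J<T_{5\ell})\le C\ell\delta^\theta$.

Altogether,
$E_0(\Phi_k;D)=E_0(\Phi_k^0;D)+O(\ell^6\delta^{2\theta-r})$.

\smallskip
\textit{Step 3: forgetting the starting point.}
We have $|\Phi_k^0|\le(J+1)^2$, and $u_k-\beta$ is negligible. So up to a
negligible error, $E_0(\Phi_k^0;D)$ equals
$$
E_0(\Phi_k^0;T_k<T_{-1})=\E\big(\alpha_k\,\phi(t_{ke_1}\xi)\big).
$$
By Lemma~\ref{line}(ii) and Proposition~\ref{apriori}, both $\E\alpha_\ell$ and
$\E\alpha_k$ equal $\beta+O(\ell\delta^\theta)$. The difference
$\alpha_\ell-\alpha_k$ is nonnegative and independent of $\bar Y_k$. Hence
replacing $\alpha_k$ by $\alpha_\ell$ costs $O(\ell\delta^{2\theta-r})$.

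Next, in the definition of $\phi(t_{ke_1}\xi)$, stop the walk when it reaches level
$\ell$. By Lemma~\ref{line}(i) and the Cauchy--Schwarz inequality, the change is
negligible in $L^1(\P)$. The stopped quantity is independent of $\alpha_\ell$.
Since $\E|\phi|\le C\delta^{\theta-r}$, we obtain
$$
E_0(\Phi_k^0;D)=\beta\,\E\phi+O(\ell\delta^{2\theta-r}).
$$
As $\beta\ge c$, the three steps prove the proposition.
\end{proof}

The choice $f=1$ gives $\nu(\Phi)=1/v_1$, and so proves \eqref{oneline}. For a
general local $f$, the time averages in Theorem~\ref{th:inv} converge to
$Q_\delta(f):=v_1\nu(\Phi)$, and
\begin{equation}\label{Qdelta}
Q_\delta(f)/v_1=\E(gf)+O\big(\ell^6\delta^{2\theta-1}\big).
\end{equation}

For the variance, consider the ordered pairs of times at which the levels of the
walk differ by at most $\ell$. Their asymptotic number per level is the sum over
$|z|\le\ell$ of $\nu\big((N_kN_{k+|z|})_k\big)$. These pairs include all pairs
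within a slab of width at most $\ell$, and they never involve two slabs whose
indices differ by more than $\ell$. So their number per level differs from
$\beta\hat E\tau^2$ by at most $\hat E(\tau^2;L>\ell)+2\ell(\hat E\tau)^2$. The first
term is negligible, and $\hat E\tau\le C\delta^{\theta-1}$ by \eqref{regformula},
\eqref{green} and \eqref{Qdelta}. Therefore
\begin{equation}\label{tau2}
\beta\,\hat E\tau^2=\sum_{|z|\le\ell}\E\phi_{|z|}
+O\big(\ell^7\delta^{2\theta-2}\big).
\end{equation}

\section{Proof of Theorems \ref{th:vel} and \ref{th:inv} (Part III):
one-dimensional asymptotics}\label{sec:one}

\subsection{A formula for $g$}
Let $h(j):=P_{je_1,\omega}(T_0\le J)$, and let $h^0(j)$ be the same probability for
$\delta=0$. Then $h\le h^0$. Also $h^0(j)=1$ for $j\le0$, and
$h^0(j)=\Pi_jY_j/Y_0$ for $j\ge0$. Put
$$
U:=\delta Y_0/p_0,\qquad S_\delta:=\sum_{j\in\Z}m_ja_jh^0(j)h(j).
$$

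\begin{lemma}\label{formula}
We have $\delta g=(1+\delta a_0)\,U/(1+US_\delta)$.
\end{lemma}

\begin{proof}
Conditioning on the first step,
\begin{equation}\label{first}
(1+\delta a_0)/g=\delta a_0+p_0\big(1-h(1)\big)+q_0\big(1-h(-1)\big).
\end{equation}
For $\delta=0$ the right-hand side is $p_0/Y_0$. The function $w:=h^0-h$ is
bounded, vanishes at $0$ and at $+\infty$, and satisfies
$$
w(j)-p_jw(j+1)-q_jw(j-1)=\delta a_jh(j)\qquad(j\ne0).
$$
So $p_0w(1)+q_0w(-1)$ is the expected sum of $\delta a_jh(j)$ along an excursion
from $0$ of the walk without killing. By reversibility, such an excursion visits
$j\ne0$ on average $m_jh^0(j)$ times. Thus \eqref{first} equals
$p_0/Y_0+\delta S_\delta$.
\end{proof}

\subsection{The line seen from a deep trap}
Assume (KG) and fix $\theta\in(s/2,\sigma)$. Note that $\theta<s<1+\theta$.

\begin{lemma}\label{trap}
For all $y>0$,
\begin{equation}\label{Sbound}
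\E(S_\delta^\theta;U>y)\le C\delta^sy^{-s}.
\end{equation}
Let $\epsilon>0$, let $F$ be bounded and continuous, and let $f$ be bounded and
local. Then
\begin{equation}\label{limit}
\lim_{\delta\to0}\delta^{-s}\,\E\big(fF(U,S_\delta);U>\epsilon\big)
=C_Y\,\E_s\Big(fp_0^{-s}\int_\epsilon^\infty F(y,S)\,sy^{-s-1}\,dy\Big).
\end{equation}
Moreover, for each $j$, $h(j)\to1$ in probability under
$\P(\,\cdot\,|U>\epsilon)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{term}
\E\big((m_jh^0(j)^2)^\theta;Y_0>y\big)\le Ce^{-c|j|}y^{-s}.
\end{equation}
For $j\le0$, the weight $m_j\le C\rho_{j+1}\cdots\rho_0$ is independent of $Y_0$,
and \eqref{term} follows from \eqref{kesten}. For $j\ge1$, on $\{Y_0>y\}$ we have
$$
m_jh^0(j)^2\le C\,\Pi_j^{-1}\min\{1,\Pi_jY_j/y\}^2 .
$$
Since $2\theta>s$, \eqref{kesten} gives $\E\min\{1,bY_j\}^{2\theta}\le Cb^s$ for
all $b>0$. So the left-hand side of \eqref{term} is at most
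$Cy^{-s}(\E\rho^{s-\theta})^j$, and $\E\rho^{s-\theta}<1$. Summing \eqref{term}
over $j$ gives \eqref{Sbound}, because $\theta<1$ and $h\le h^0$.

Now fix a large $n$, and let $\mathcal F_n$ be generated by all the $\xi(x)$ except
those with $x=je_1$, $j>n$. We have $Y_0=\sum_{0\le j<n}\Pi_j+\Pi_nY_n$, where
$Y_n$ is independent of $\mathcal F_n$. By \eqref{kesten}, for each $y>0$,
$$
\delta^{-s}\,\P(U>y\,|\,\mathcal F_n)\longrightarrow C_Y\,\Pi_n^s\,p_0^{-s}y^{-s}
$$
uniformly. As $\Pi_n^s$ is the density of $\P_s$ on $\mathcal F_n$, this proves
\eqref{limit} with both $S_\delta$ and $S$ replaced by $\sum_{|j|\le n}m_ja_j$.

It remains to remove this truncation, working under $\P(\,\cdot\,|U>\epsilon)$. By
\eqref{term}, the sum of the terms of $S_\delta$ with $|j|>n$ has $\theta$-th
moment at most $Ce^{-cn}$, uniformly in small $\delta$. Also $S_\delta$ is tight,
so the expression \eqref{first}, which equals $\delta(1/U+S_\delta)$, tends to $0$
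in probability. The walk can go straight from $\pm1$ to any $j$ of the same sign,
so \eqref{first} is at least $(\kappa/2)^{|j|}(1-h(j))$. Hence $h(j)$ and $h^0(j)$
tend to $1$ in probability. Letting $\delta\to0$ and then $n\to\infty$ completes
the proof.
\end{proof}

\subsection{The velocity and the invariant measure}
Let $f$ be bounded and local. If $s>1$, then $g\le Y_0/p_0$ and $g\to Y_0/p_0$. By
dominated convergence, and without using (KG),
$$
\E(gf)\to\E(fY_0/p_0),\qquad\E(Y_0/p_0)=\frac{1+\E\rho}{1-\E\rho}.
$$

Let (KG) hold with $s<1$. We have $\delta g\le C\min\{U,1\}$ and
$\E(U;U\le\epsilon)\le C\delta^s\epsilon^{1-s}$. Since $S_\delta\ge2\kappa$, we can
apply \eqref{limit} with $F(y,S)=y/(1+yS)$ and then let $\epsilon\to0$. Using
$$
\int_0^\infty\frac{sy^{-s}}{1+yS}\,dy=\frac{\pi s}{\sin\pi s}\,S^{s-1},
$$
we get
$$
\delta^{1-s}\,\E(gf)\to\frac{\pi s}{\sin\pi s}\,C_Y\,
\E_s\big(fp_0^{-s}S^{s-1}\big).
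$$

For $1\le s<2$ put $\Delta:=U-U/(1+US_\delta)$, so that
$0\le\Delta\le U\min\{1,(US_\delta)^\theta\}$. Summing \eqref{Sbound} over dyadic
ranges of $U$ gives
\begin{equation}\label{small}
\E(\Delta;U\le\epsilon)\le C\delta^s\epsilon^{1+\theta-s}.
\end{equation}

Let $s=1$. By \eqref{small} with $\epsilon=1$, and since $\P(U>1)\le C\delta$, we
have $\E|g-\min\{Y_0/p_0,1/\delta\}|=O(1)$. By \eqref{limit} with $F=1$, we have
$y\,\E(f;Y_0/p_0>y)\to C_Y\E_s(f/p_0)$ as $y\to\infty$. Integrating over
$y\in(0,1/\delta)$,
$$
\E(gf)=\big(C_Y\,\E_s(f/p_0)+o(1)\big)\log(1/\delta).
$$

Let $1<s<2$. Then $\E g=\E(Y_0/p_0)-\delta^{-1}\E\Delta+O(\delta)$. Small values of
$U$ are controlled by \eqref{small}, and large ones by
$\E(U;U>M)\le C\delta^sM^{1-s}$. So \eqref{limit} gives
$$
\delta^{-s}\,\E\Delta\to
C_Y\,\E_s\Big(p_0^{-s}\int_0^\infty\frac{sSy^{1-s}}{1+yS}\,dy\Big)
=-\frac{\pi s}{\sin\pi s}\,\Lambda ,
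$$
and the same bounds show that the limit is finite.

Since $2\theta>s$, the error in \eqref{Qdelta} is $o(\delta^{s-1})$. The limits
above therefore prove Theorem~\ref{th:vel} and the convergence of $Q_\delta$.
Finally, $X_n-\sum_{i<n}\vec d(X_i)$ is a martingale with bounded increments, so
$\vec v=Q_\delta(\vec d(0))$. With \eqref{model}, this completes the proof of
Theorem~\ref{th:inv}(i).

\subsection{The variance}
We have $G(z,0)=h(z)g$. By reversibility,
$(1+\delta a_0)G(0,z)=m_z(1+\delta a_z)G(z,0)$. Insert these identities in
\eqref{phiz} and apply Lemma~\ref{trap}. For fixed $z\ge0$, the event
$\{U\le\epsilon\}$ contributes at most $C_z\epsilon^{2-s}$ to
$\delta^{2-s}\E\phi_z$. Hence
\begin{align*}
\lim_{\delta\to0}\delta^{2-s}\,\E\phi_z
&=2C_Y\,\E_s\Big(m_zp_0^{-s}\int_0^\infty\frac{sy^{1-s}}{(1+yS)^2}\,dy\Big)\\
&=2\,\Gamma(1+s)\,\Gamma(2-s)\,C_Y\,\E_s\big(m_zp_0^{-s}S^{s-2}\big).
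\end{align*}
To sum over $z$, note that
$$
\bar Y_0\le\min\Big\{\sum_{0\le j<z}\Pi_j,\,1/\delta\Big\}
+\delta^{\theta-1}(\Pi_zY_z)^\theta .
$$
The first term is independent of $Y_z$. Since $\theta<s<1+\theta$, we also have
$\E(Y_z^\theta\bar Y_z)\le C\delta^{s-\theta-1}$. So \eqref{phiz} gives
$$
\E\phi_z\le C\delta^{2\theta-2}+C(\E\rho^\theta)^z\delta^{s-2}.
$$
As $2\theta>s$, it follows from \eqref{tau2} that
$$
\beta\,\hat E\tau^2\sim2\,\Gamma(1+s)\,\Gamma(2-s)\,\Lambda'\delta^{s-2},
$$
with $\Lambda'<\infty$. By \eqref{velocity}, $v_1^2\hat E\tau^2\ge\delta^{-c}$,
while $\hat EL^2=O(\ell^2)$ by Proposition~\ref{apriori}. Therefore
\eqref{regformula} yields
$$
\Sigma_{11}\sim v_1^2\,\hat E\tau^2/\hat E\tau=v_1^3\,\beta\hat E\tau^2 .
$$
This is Theorem~\ref{th:inv}(ii). \qed

\subsection{Recurrent lines}
The following bound is consistent with the exponent $1-s$ at $s=0$.

\begin{proposition}\label{sinai}
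If $\E\log\rho=0$ and $\P(\rho=1)<1$, then for small $\delta$ we have
$\limsup_n|X_n\cdot e_1|/n\le C\delta\log^2\delta$, $P_0$-a.s.
\end{proposition}

\begin{proof}
By symmetry it is enough to bound $X_n\cdot e_1$ from above, on the event that all
$T_{iK}$ are finite. At time $T_{iK}$ the walk is at a site $x$ beyond which the
environment is fresh. By the central limit theorem,
$\Pi_{K-1}(t_x\xi)\ge1/\delta$ with conditional probability at least $c$. In that
case an excursion from $x$ reaches $x+Ke_1$ without a switch with probability at
most $\delta$, whereas its first step is a switch with probability at least
$\kappa\delta$. So, given the past, a passage from level $iK$ to level $(i+1)K$
without a switch has probability at most $1-c$. Thus, for large $n$, the walk
switches at least $cn$ times before $T_{nK}$. For large $m$, it switches at most
$3d\delta m$ times in $m$ steps. Hence $T_{nK}\ge cn/\delta$ eventually.
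\end{proof}

\end{document}
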